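# Levi-flat hypersurfaces with real-analytic boundary: analyticity without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebl proved that a $C^\infty$ Levi-flat hypersurface whose boundary is real-analytic, generic and not Levi-flat extends real-analytically past the boundary. We prove this for Lipschitz graphs, and for topological hypersurfaces whose foliation is continuous up to the boundary. For $C^\infty$ fillings we extend the theorem to all codimensions and to arbitrary CR singularities, and show that no finite smoothness suffices there. We also settle the exceptional case of the Fang–Huang flattening theorem.

## 1. Results

All statements concern germs at $0\in\mathbb C^N$. Throughout, $M$ is a real-analytic submanifold through $0$, and $T^cM=TM\cap JTM$. Let $M^*$ be the set of points where $M$ is generic and has nonzero Levi form. We say that $M$ is *not Levi-flat* if $0\in\overline{M^*}$. Then $M\setminus M^*$ lies in a proper real-analytic subset of $M$. For generic $M$ of codimension two, this is Lebl's condition that not all local CR orbits have codimension two in $M$.

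### Previously known results

**Theorem (Lebl [L1, Theorem 1.1]).** *Let $M$ be generic, of codimension two, and not Levi-flat. If $M$ bounds a $C^\infty$ Levi-flat hypersurface $H$, then $H$ lies in a nonsingular real-analytic Levi-flat hypersurface $\mathcal H$. Moreover, $\mathcal H$ is the only irreducible real-analytic Levi-flat hypervariety containing $M$.*

The proof uses a theorem of Malgrange that requires $C^\infty$ smoothness. For $H$ of class $C^2$, [L1] obtains the extension only when all CR orbits have codimension one. Without that assumption it shows that individual leaves extend and that $M$ is not almost minimal. Continuation of a single complex manifold through such an $M$ had been studied by Pinchuk and Chirka [PC]. I know of no later weakening of the smoothness hypothesis.

At CR singular points of codimension two, the following is known.

* Lebl [L3] extends a $C^\infty$ Levi-flat $H$ when $M$ is real-algebraic and not Levi-flat, and the interior of $H$ is real-analytic.
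* Call $M$ *flattenable* if some holomorphic $f$ with $df(0)\ne0$ is real on $M$. Let $M=\{w=\rho(z,\bar z)\}\subset\mathbb C^{n+1}$, $n\ge2$, with $\rho=O(2)$ and $\det\rho_{z\bar z}(0)\neq0$, be nonminimal at its CR points. Building on Huang–Yin [HY], Fang and Huang [FH] proved that $M$ is flattenable, except possibly when $n=2$ and, in suitable coordinates,
$$\rho=|z_1|^2-|z_2|^2+\lambda(z_1^2+\bar z_1^2+z_2^2+\bar z_2^2)+O(3),\qquad \lambda\ge\tfrac12. \tag{1}$$

See [FHYZ] for elliptic points of smooth $M$, and [GS, §8] for a recent survey.

### New results

Let $B=\{a\in\mathbb R^{2N-2}:|a|<1,\ a_{2N-2}\ge0\}$, let $B_0=B\cap\{a_{2N-2}=0\}$, and let $I=(-1,1)$. We use two weak notions of a Levi-flat hypersurface $H$ with boundary $M$.

**(L) Lipschitz.** $M$ lies in a real hypersurface $G$ that is the graph of a Lipschitz function in some linear coordinates, and $H$ is the closure of one side of $M$ in $G$. Every point of $H\setminus M$ lies on a germ of a nonsingular complex hypersurface contained in $H$.

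**(T) Topological.** There is a homeomorphism $\Phi$ of $B\times I$ onto a neighbourhood of $0$ in $H$, with $\Phi(0,0)=0$ and $\Phi^{-1}(M)=B_0\times I$, such that each $L_t=\Phi((B\setminus B_0)\times\{t\})$ is a nonsingular complex hypersurface.

Condition (L) covers all $C^1$ Levi-flat hypersurfaces with boundary, and assumes nothing about how the leaves approach $M$. Condition (T) assumes no graph property and no modulus of continuity.

**Theorem A.** *Let $M$ be generic, of codimension two, and not Levi-flat. Suppose $H$ satisfies (L) or (T). Then there is a holomorphic $f$ with $df(0)\neq0$ such that, near $0$, $H$ is the closure of one side of $M$ in $\mathcal H=\{\operatorname{Im}f=0\}$.*

Thus $H$ is real-analytic up to the boundary, and Lebl's uniqueness statement applies to $\mathcal H$.

The next theorem removes the hypotheses "generic" and "codimension two" instead. No nondegeneracy is assumed at CR singular points.

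**Theorem B.** *Let $M$ have codimension $d+1\ge2$ and not be Levi-flat.*

1. *Suppose a formal map $\hat f:(\mathbb C^N,0)\to(\mathbb C^d,0)$ of rank $d$ at $0$ is real on $M$. Then some holomorphic map $f$ with $f(0)=0$ and $df(0)=d\hat f(0)$ is real on $M$.*
2. *Suppose $M$ bounds a generic $C^\infty$ Levi-flat submanifold $H$ of codimension $d$. Then there is such an $f$ for which $\mathcal H=\{\operatorname{Im}f=0\}\supset M$ is tangent to $H$ at $0$. If $M$ is generic at $0$, then $H\subset\mathcal H$.*
3. *In (2), let $d=1$ and let $0$ be CR singular. Choose coordinates $(Z,w)$ with $w=u+iv=\pm f$, so that $M=\{w=\rho(Z)\}$ with $\rho$ real and $H$ is a graph over $\{u\ge\rho\}$. Then $H\subset\mathcal H$ unless $\rho\le0$ near $0$. In every case, $H$ extends past $M$ as a $C^\infty$ Levi-flat hypersurface.*

The exception in (3) occurs: take $\rho=-|Z|^2$, with $v=e^{-1/u}$ for $u>0$ and $v=0$ for $u\le0$. The analogue of (1) fails for surfaces in $\mathbb C^2$ [MW].

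**Theorem C.** *If $M\subset\mathbb C^3$ has the form (1) and is nonminimal at its CR points, then $M$ is flattenable. Hence the Fang–Huang theorem holds without exception.*

Section 9 shows that Theorem A fails for general topological hypersurfaces foliated only in the interior, even bi-Lipschitz ones. It also shows that Theorem B(2) fails in every class $C^k$, both at CR singular points of codimension two and at generic points of codimension three. I do not know whether "Lipschitz" can be replaced by "continuous" in (L).

## 2. Classical results used

**Rothstein** ([R]; see [ST, §8]). Let $\sigma$ be a smooth real function on a neighbourhood $U$ of $p\in\mathbb C^N$, with $\sigma(p)=0\neq d\sigma(p)$. Suppose its complex Hessian has at least three positive eigenvalues. Then any closed complex hypersurface of $U\cap\{\sigma>0\}$ lies, near $p$, in the zero set of a holomorphic germ $F\not\equiv0$ at $p$.

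**Thullen** [T]. Let $Y$ be a connected, nonsingular, closed complex hypersurface of an open set $U$. Let $A$ be a closed complex hypersurface of $U\setminus Y$ whose closure does not contain $Y$. Then $\bar A$ is analytic in $U$.

**Bony** [Bo]. Let $\Gamma$ be a closed subset of a manifold and $V$ a smooth vector field. Suppose $Vr(p)=0$ whenever $r$ is smooth and $r|_\Gamma$ has a local maximum at $p$. Then the flow of $V$ preserves $\Gamma$.

**Eakin–Harris** [EH]. Let $\varphi:(\mathbb C^m,0)\to(\mathbb C^k,0)$ be holomorphic of generic rank $k$. If $F$ is a formal series and $F\circ\varphi$ converges, then $F$ converges.

In Sections 3–6, $M$ is generic, of codimension two, and not Levi-flat.

## 3. A holomorphic foliation attached to $M$

Take normal coordinates $(z,w)\in\mathbb C^{N-2}\times\mathbb C^2$ [BER]. Thus $M$ is given by $\bar w=Q(\bar z,z,w)$, where $Q(0,z,w)=Q(\zeta,0,w)=w$. In particular, $M\cap\{z=0\}=\{0\}\times\mathbb R^2$.

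Let $\mathcal D_p\subset T_pM$ be spanned by the sections of $T^cM$ and their first brackets. The next lemma refines the observation in [L2] that the complexified CR orbits are independent of $z$.

**Lemma 1.** *Suppose that, near $0$, the sections of $T^cM$ and their iterated brackets nowhere span $TM$. Then there is a holomorphic vector field $X=X_1(w)\partial_{w_1}+X_2(w)\partial_{w_2}$, real on $\mathbb R^2$ and nonzero for small $w\neq0$, with the following properties. Put $\omega=X_2\,dw_1-X_1\,dw_2$.*

* *(a) $\omega$ annihilates $\mathcal D_p$ for all $p\in M$.*
* *(b) Near each $p\in M$ with $X(p)\ne0$, there is a holomorphic $f(w)$, real on $M$, with $Xf=0$ and $d(f|_M)\ne0$.*
* *(c) If $X(0)=0$, then $\Sigma=\{w=0\}$ lies in $M$.*

*Proof.* Use $(z,\zeta,w)$ as coordinates on the complexification of $M$, where $\zeta$ stands for $\bar z$. The $(0,1)$ fields are spanned by the $\partial_{\zeta_j}$. The $(1,0)$ fields are spanned by
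$$\Lambda_j=\partial_{z_j}+A_j\cdot\partial_w,\qquad A_j=-Q_w^{-1}Q_{z_j},\qquad A_j|_{\zeta=0}=0.$$
Brackets of length at least two have only $\partial_w$ components. By hypothesis, any two of them are everywhere linearly dependent.

For $|\beta|\geq1$, the field $\partial_\zeta^\beta A_j\cdot\partial_w$ is such a bracket. It is tangent to $\{\zeta=0\}$, where $\Lambda_k=\partial_{z_k}$. Hence every coefficient
$$A_{j\alpha\beta}(w)=\partial_z^\alpha\partial_\zeta^\beta A_j|_{z=\zeta=0},\qquad|\beta|\ge1,$$
is the restriction of a bracket. So these coefficients are pairwise parallel. They do not all vanish identically, since $M$ is not Levi-flat.

The conjugate of a bracket is a bracket, so on $\mathbb R^2$ the coefficients are also parallel to their conjugates. Take a nonzero real or imaginary part of one of them on $\mathbb R^2$. Divide it by the greatest common divisor of its components, and complexify. This defines $X$.

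The components of $X$ are coprime, so $X$ vanishes at most at $0$, and $A_j=c_jX$ with $c_j$ holomorphic. Thus $\omega$ annihilates $\partial_{\zeta_k}$, $\Lambda_j$ and $[\partial_{\zeta_k},\Lambda_j]$, which proves (a).

For (b), choose $g(w)$ with $Xg=0$ and $dg\neq0$. On the dense set $M^*$, $\mathcal D$ is a hyperplane in $TM$. So by (a), $g|_M$ has real rank at most one everywhere. Its rank is nonzero because $M$ is generic. Hence $g(M)$ is locally a nonsingular real-analytic arc. Compose $g$ with a conformal map taking this arc into $\mathbb R$.

If $X(0)=0$, then $A_j=0$ on $\{w=0\}$. Hence $Q(\zeta,z,0)=Q(\zeta,0,0)=0$, which is (c). ∎

## 4. The boundary of one leaf

Assume (T), and put $\Gamma_t=\Phi(B_0\times\{t\})$. Call a point of $\Gamma_t$ *regular* if, near it, $\Gamma_t$ is a real-analytic hypersurface of $M$ with $T\Gamma_t\supset T^cM$. There $\Gamma_t$ has dimension $2N-3$ and CR dimension $N-2$. So it is a real hypersurface in a germ $Y$ of a nonsingular complex hypersurface.

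**Lemma 2.** *Regular points are dense in $\Gamma_t$. Near a regular point, $L_t$ contains a nonempty open subset of $Y$.*

*Proof.* Write $L=L_t$, $\Gamma=\Gamma_t$ and $E=L\cup\Gamma$. The set $E$ is locally compact, hence locally closed.

We will use the following remark. If a nonempty open part of $\Gamma$ lies in a proper real-analytic subset of $M$, then a smaller open part is a real-analytic hypersurface of $M$. Indeed, stratify the subset, and take a point of that part lying in a stratum of largest possible dimension. Near this point $\Gamma$ lies in the stratum, and invariance of domain applies.

Let $\Gamma'$ be a nonempty open part of $\Gamma$. We find a regular point in it.

*Case 1: there are $p\in\Gamma'$ and a smooth $r$ with $r(p)=0$, $r\le0$ on $\Gamma$ near $p$, and $dr|_{T_p^cM}\ne0$.*

Extend $r$ to $\mathbb C^N$, and let $\varrho=(\varrho_1,\varrho_2)$ be defining functions for $M$. Then $\partial r,\partial\varrho_1,\partial\varrho_2$ are independent at $p$.

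Fix a small $\eta>0$. For every $q$, the function $x\mapsto|\varrho(x)|^2-\eta|x-q|^2$ has two positive Levi eigenvalues near $p$, so it has no local maximum on $L$ there. Let $\delta$ be small and take $q\in L$ with $|q-p|<\delta$. The maximum of this function on $E\cap\{|x-q|\le\delta\}$ is positive, so it is attained at a point $x\in L$ with $|x-q|=\delta$. At that point, $|\varrho(x)|\ge\sqrt\eta\,\delta$ and $|x-p|\le2\delta$.

Letting $\delta\to0$ gives points $x_j\to p$ in $L$ with $|\varrho(x_j)|\ge c|x_j-p|$, where $c>0$. We may assume that $\varrho(x_j)/|\varrho(x_j)|$ converges. If $\ell\in\mathbb R^2$ is a large multiple of the limit, then $(r+\ell\cdot\varrho)(x_j)>0$ for large $j$.

For large $R$, the function
$$\sigma=r+\ell\cdot\varrho+R(r^2+|\varrho|^2)$$
has three positive Levi eigenvalues at $p$. Also $d\sigma(p)\ne0$, $\sigma(x_j)>0$, and $\sigma\le0$ on $\Gamma$ near $p$. So, near $p$, the set $L\cap\{\sigma>0\}$ is closed in $\{\sigma>0\}$ and accumulates at $p$. By Rothstein's theorem it lies in some $\{F=0\}$.

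The point $p$ has arbitrarily small neighbourhoods in which $L$ is connected. Hence $F$ vanishes on $L$ near $p$, and so on $\Gamma$. Since $M$ is generic, $F|_M\not\equiv0$. By the remark, an open part of $\Gamma'$ near $p$ is a real-analytic hypersurface of $M$. It is nowhere generic, because $F$ vanishes on it. For a hypersurface of $M$, this means that it is tangent to $T^cM$.

*Case 2: there are no such $p$ and $r$.*

By Bony's theorem, $\Gamma'$ is locally invariant under the flows of sections of $T^cM$. So it contains the local CR orbit of each of its points.

If $\Gamma'$ meets $M^*$, the orbit through such a point is real-analytic of dimension at least $2N-3$. By invariance of domain it is open in $\Gamma'$, and the point is regular. Otherwise the remark gives a real-analytic open part of $\Gamma'$. Taking its defining function as $r$ shows that it is tangent to $T^cM$.

This proves density. Now let $U$ be a small neighbourhood of a regular point, in which $Y$ is closed and connected. Suppose $L\cap U$ contains no nonempty open subset of $Y$. Then the closure of $L\setminus Y$ in $U$ is $E\cap U$, and it does not contain $Y$. By Thullen's theorem, $E\cap U$ is analytic. But it contains the real hypersurface $\Gamma$ of $Y$, so it contains $Y$. This is a contradiction. ∎

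## 5. Proof of Theorem A under (T)

The main point is that $X(0)\ne0$. Otherwise, real trajectories of $X$ would take arbitrarily long to pass the origin. Inside a simply connected leaf, however, the same time can be computed along a path that stays away from the zeros of $X$.

**Step 1: the leaves are tangent to $\ker\omega$.** By invariance of domain, $\Phi(B_0\times I)$ is open in $M$. At a regular point of $\Gamma_t$, all brackets of sections of $T^cM$ are tangent to $\Gamma_t$. Such points are dense by Lemma 2, so the brackets span $TM$ nowhere near $0$. Thus Lemma 1 applies. Shrink $B$ and $I$ so that the image of $\Phi$ lies in the neighbourhood where it holds.

For a dense set of $t$, $\Gamma_t$ meets $M^*$ and therefore has a regular point in $M^*$. Near that point $T\Gamma_t=\mathcal D$, which $\omega$ annihilates. Since $T\Gamma_t$ spans $TY$ over $\mathbb C$, the holomorphic form $\omega|_Y$ vanishes along a real hypersurface of $Y$, and hence identically. By Lemma 2 and the connectedness of $L_t$, we get $\omega|_{L_t}=0$. Continuity of $\Phi$ now gives:

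> **(†)** If $X\neq0$ at $\Phi(a_0,t_0)$, and $g(w)$ is holomorphic there with $Xg=0$, then $g\circ\Phi(a,t)$ is independent of $a$ near $(a_0,t_0)$.

In Steps 2–4 we assume $X(0)=0$ and derive a contradiction.

**Step 2: only $\Gamma_0$ meets $\Sigma$.** Define a continuous function $T$ on $M$ near $0$ by $T=t$ on $\Gamma_t$. Let $p\in M\setminus\Sigma$, and take $f$ from Lemma 1(b). By (†) and invariance of domain, $\Gamma_{T(p)}$ coincides near $p$ with $M\cap\{f=f(p)\}$. Therefore $T$ is constant along every smooth curve in $M\setminus\Sigma$ on which $\omega$ vanishes.

By Lemma 1(c), $\Sigma\subset M$, and so $T\Sigma=T^cM$ along $\Sigma$. The flows of sections of $T^cM$ thus preserve $\Sigma$ and act locally transitively on it. They preserve $T$ off $\Sigma$, hence everywhere by continuity. So $T=0$ on $\Sigma$ near $0$. After shrinking $B$ and $I$ again,
$$\Phi(a,t)\in\Sigma\ \Longrightarrow\ t=0\text{ and }a\in B_0. \tag{2}$$

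**Step 3: a time function on each leaf.** A *local time* is a local holomorphic solution $\tau(w)$ of $X\tau=1$. Local times exist near every point off $\Sigma$. By (†), the difference of two local times, composed with $\Phi(\cdot,t)$, is locally constant on $B$.

Let $t\ne0$. By (2) and the simple connectivity of $B$, there is a continuous function $\tau_t:B\to\mathbb C$ that locally equals $\tau\circ\Phi(\cdot,t)$ plus a constant, for any local time $\tau$.

**Step 4: the contradiction.** Identify $\mathbb R^2$ with $M\cap\{z=0\}$. Fix a closed disc $K\subset\mathbb R^2$, centred at $0$ and contained in $\Phi(B_0\times I)$.

There are points $s_j\to0$ in $K$ with $t_j=T(s_j)\neq0$. Otherwise (†) would make a nonconstant holomorphic function $g(w)$ constant on an open subset of $\mathbb R^2$. Note that $t_j\to0$.

By Step 2, the real trajectory of $X$ through $s_j$ stays in $\Gamma_{t_j}$ while it is in $K$. Along it, $\tau_{t_j}\circ\Phi(\cdot,t_j)^{-1}$ increases at unit speed. This function is bounded on the compact set $K\cap\Gamma_{t_j}$. So the trajectory reaches $\partial K$ in both time directions, first at points $\Phi(a_j^\pm,t_j)$. Since $X(0)=0$ and $s_j\to0$, the travel time tends to infinity:
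$$\tau_{t_j}(a_j^+)-\tau_{t_j}(a_j^-)\longrightarrow+\infty. \tag{3}$$

Pass to a subsequence with $a_j^\pm\to a^\pm\in B_0$. The points $\Phi(a^\pm,0)$ lie on $\partial K$, hence off $\Sigma$. Join $a^-$ to $a^+$ by a path $\gamma$ in $B$ that meets $B_0$ only at its ends. By (2), $\Phi(\gamma\times\{0\})$ misses $\Sigma$.

Cover $\gamma$ by finitely many connected open sets $U_i\subset B$, each meeting $\gamma$, such that for some $\delta>0$ each $\Phi(U_i\times(-\delta,\delta))$ lies in the domain of a bounded local time. For large $j$, the oscillation of $\tau_{t_j}$ on each $U_i$ is bounded independently of $j$. The same then holds on the connected set $\bigcup U_i$, which contains $a_j^\pm$ for large $j$. This contradicts (3).

**Step 5: conclusion.** Hence $X(0)\ne0$. Take $f$ from Lemma 1(b) at $p=0$. By (†),
$$f(\Phi(a,t))=f(\Phi(0,t))\in\mathbb R$$
near $(0,0)$. So $H\subset\mathcal H=\{\operatorname{Im}f=0\}$ near $0$. After shrinking, the connected set $\Phi((B\setminus B_0)\times I)$ lies on one side of $M$ in $\mathcal H$. It is open there by invariance of domain, and relatively closed near $0$. So it fills that side near $0$. ∎

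## 6. Proof that (L) implies (T)

**Coordinates.** The directions $e$ in which $G$ is a Lipschitz graph near $0$ form an open set. Since $M$ is generic, the directions with $\mathbb Ce\cap T_0M=0$ are dense. Choose $e$ with both properties, and complex linear coordinates $(Z,w)$, $w=u+iv$, with $e=\partial_v$.

Then $M=\{w=\rho(Z)\}$, and $\bar\partial\rho(0)\neq0$ by genericity. We may replace $w$ by $\pm w$ plus a linear function of $Z$, and change $Z$ linearly. In this way we arrange that $Z=(z,\xi)$ with $\xi=x+iy\in\mathbb C$, and
$$\rho=-\bar\xi+O(|Z|^2),\qquad H=G\cap\{\psi\ge0\},$$
where $h=w-\rho(Z)$ and $\psi=\operatorname{Re}h$.

Any two points of $G$ satisfy $|\Delta v|\le C(|\Delta Z|+|\Delta u|)$. In particular,
$$|\operatorname{Im}h|\le C\operatorname{Re}h\quad\text{on }H. \tag{4}$$
A tangent vector to a complex hypersurface in $H$ can be multiplied by a unit complex number to make its $w$-component imaginary. It follows that such a hypersurface is locally a graph $w=g(Z)$ with $|dg|\le C$. Call such graphs in $H\setminus M$ *plaques*.

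**Step 1: uniqueness and continuation of plaques.**

> **(∗)** Let $g_1,g_2$ be plaques over a ball, or restrictions of plaques to a disc in a complex line. If $k=g_1-g_2$ vanishes at a point, or tends to $0$ at a boundary point, then $k\equiv0$.

Indeed, $|\operatorname{Im}k|\le C|\operatorname{Re}k|$. If $k\not\equiv0$, the open mapping theorem shows that $k$ has no zero. Then $\pm k$ takes values in a closed sector about $\mathbb R_+$ of opening less than $\pi$. So $\operatorname{Re}\big((\pm k)^{1+\eta}\big)$ is positive and harmonic for small $\eta>0$. Since $k$ is Lipschitz, this function is $O(|Z-Z_1|^{1+\eta})$ at any boundary point $Z_1$ where $k\to0$. That contradicts Hopf's lemma, and proves (∗).

Consequently, for some fixed $c>0$, the plaque through any $q\in H\setminus M$ near $0$ extends over the ball of radius $c\psi(q)$ centred at $Z(q)$. To see this, note that over any smaller concentric ball the gradient bound gives $\psi\ge\psi(q)/2$. So the plaque has limits in $H\setminus M$ at all boundary points. By (∗), the plaques through these limits continue it.

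**Step 2: uniform transversality.** For $q\in H\setminus M$, let $\lambda(q)=\partial g/\partial\xi$ at $q$, where $g$ is the plaque through $q$. We claim that
$$m:=\liminf_{q\to0}\operatorname{Re}\lambda(q)>-1.$$

Choose $q_j=(z_j,\xi_j,w_j)\to0$ realizing the lower limit. Let $g_j$ be the plaque through $q_j$, let $\delta_j=\psi(q_j)$, and put
$$h_j(\xi)=\delta_j^{-1}(g_j-\rho)(z_j,\xi_j+\delta_j\xi).$$
By (4) and the gradient bound, a subsequence converges on $|\xi|<c$ to $h_\infty=\bar\xi+k(\xi)$, where $k$ is holomorphic and $\operatorname{Re}k(0)=1$.

We have $\operatorname{Re}k'\ge m$, with equality at $0$. So $k'$ is a constant $\lambda_0$ with real part $m$, and
$$h_\infty(\xi)=k(0)+\bar\xi+\lambda_0\xi.$$
Regard this formula as defining $h_\infty$ on all of $\mathbb C$. Consider a closed segment from $0$ on which $\operatorname{Re}h_\infty>0$. Apply Step 1 and Vitali's theorem along a finite chain of discs covering it. They show that, for large $j$, $h_j$ continues along the segment and converges there to $h_\infty$. Hence (4) gives
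$$|\operatorname{Im}h_\infty|\le C\operatorname{Re}h_\infty\quad\text{wherever }\operatorname{Re}h_\infty>0.$$

If $|\lambda_0|\neq1$, then $h_\infty$ is onto $\mathbb C$. If $\lambda_0=-1$, its image is the line $1+i\mathbb R$. Both contradict the last inequality. So $|\lambda_0|=1$ and $\lambda_0\ne-1$, which proves the claim.

Along a plaque, $\partial_x\psi=\operatorname{Re}\lambda+1+O(|Z|)$. Hence $\partial_x\psi\ge c_0>0$ on all plaques near $0$.

**Step 3: the parametrization.** Use $x$ and $a=(z,y,\psi)$ as coordinates on $H$. By Step 2, plaques are locally real-analytic graphs $x=\chi(a)$, with uniformly bounded gradient and $\chi_\psi>0$.

Fix a small $\varepsilon>0$ and a half-ball $B'$ in the $a$-space whose radius is much smaller than $\varepsilon$. Take a plaque through a point $(x,a)$ with $|x|\le2\varepsilon$ and $a\in\operatorname{int}B'$. By Step 1 and the gradient bound, it continues along every segment from $a$ in $\operatorname{int}B'$. This set is convex, so the plaque extends to a graph over all of it.

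Fix $a_0\in\operatorname{int}B'$. For $|t|<\varepsilon$, let $\chi_t$ be the graph with $\chi_t(a_0)=t$. These graphs are disjoint, so they increase strictly with $t$. Every point between two of them lies on a third, so they depend continuously on $t$. Being uniformly Lipschitz, they extend to $B'$, jointly continuously in $(a,t)$. By the intermediate value theorem they cover a neighbourhood of $0$ in $H$.

**Step 4: leaves do not merge on $M$.** Suppose $s<t$ and $\chi_s=\chi_t$ at some point $(z_1,y_1,0)$. Let $\xi_1$ be the $\xi$-coordinate of the common point, and restrict to the slice $z=z_1$. Near $\xi_1$, the leaf with parameter $t$ is a holomorphic graph $w=g_t(\xi)$ over the Lipschitz domain
$$\Omega_t=\{x>\chi_t(z_1,y,0)\}.$$
The same holds for $s$, and $\Omega_t\subset\Omega_s$.

On $\partial\Omega_t$ we have $g_t=\rho$. Since $\rho$ is real-analytic and $\rho_{\bar\xi}\neq0$, the implicit function theorem rewrites this as $\bar\xi=S(\xi)$. Here $S$ is holomorphic in $\Omega_t$ near $\xi_1$ and continuous up to the boundary.

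We apply the classical reflection argument for Schwarz functions. Let $\kappa$ map the upper half-plane conformally onto a small Jordan domain that agrees with $\Omega_t$ near $\xi_1$, with $\kappa(0)=\xi_1$. Then $\zeta\mapsto\overline{S(\kappa(\bar\zeta))}$ continues $\kappa$ holomorphically across $0$. Since $\Omega_t$ omits an open cone with vertex $\xi_1$, we have $\kappa'(0)\ne0$.

So $\Omega_t$ contains a disc with $\xi_1$ on its boundary. By (∗), $g_s=g_t$ on this disc, which contradicts the disjointness of the leaves.

Thus $(a,t)\mapsto(\chi_t(a),a)$ is continuous and injective. After shrinking and reparametrizing, it is a homeomorphism as in (T). This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

**(1)** Put $n=N-d$. Choose linear coordinates $(Z,w)\in\mathbb C^n\times\mathbb C^d$ with $\hat f=w+O(2)$, and let $A=-\hat f_w^{-1}\hat f_Z$. We first show that the formal matrix $A$ converges.

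By Cramer's rule, there are finitely many real-analytic $(1,0)$ vector fields on $M$ near $0$ that span $T^{1,0}M$ wherever $M$ is generic. At such points $T^{1,0}M$ has rank $n-1$. Since $\hat f|_M$ equals its conjugate, it is annihilated by these fields, their conjugates, and their brackets.

Take a point of $M^*$ near $0$. Choose $V_1,\dots,V_{n-1}$ among these fields, independent at that point. Choose a bracket $V_n$ lying outside $T^{1,0}M\oplus T^{0,1}M$ there. Then the $n$ vectors $(V_iZ,V_iw)\in\mathbb C^N$ are independent at that point, and hence generically.

The identity $V_i\hat f=0$ reads
$$V_iw=(A|_M)\,V_iZ.$$
Therefore $\det(V_1Z,\dots,V_nZ)\not\equiv0$, and the entries of $A|_M$ are quotients of convergent series. A formal power series that is such a quotient converges. So $A|_M$ converges.

The complexification of the inclusion $M\to\mathbb C^N$ has generic rank $N$, because $M$ is generic somewhere near $0$. By Eakin–Harris, $A$ converges.

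The holomorphic system $dw-A\,dZ=0$ is integrable, since it is formally integrable. Let $g=(g_1,\dots,g_d)$ be its first integrals with $g(0,w)=w$. Then $\hat f=\theta(g)$ for a formal map $\theta=\mathrm{id}+O(2)$.

On $M$ we have $\theta(g)=\bar\theta(\bar g)$. That is, $\bar g=\Psi(g)$ on $M$, where $\Psi=\bar\theta^{-1}\circ\theta$. On the complexification of $M$, $g$ has generic rank $d$. So $\Psi$ converges, again by Eakin–Harris. The map $f=\frac12(g+\Psi(g))$ equals $\operatorname{Re}g$ on $M$, and $df(0)=dw$.

**(2)** Extend $H$ to a smooth generic submanifold through $0$. Its complex tangent bundle is involutive to infinite order at $0$. The formal Frobenius theorem gives $d$ real formal first integrals with independent differentials. They are formal CR functions on a generic submanifold, so they are restrictions of formal holomorphic series [BER, §1.7]. These series form a map $\hat f$ as in (1), with $T_0H=\{\operatorname{Im}d\hat f(0)=0\}$. Part (1) gives $f$.

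Let $p\in M$ be any point near $0$ at which $M$ is generic. We show that $H\subset\mathcal H$ near $p$.

Comparing CR dimensions shows that $T^cH$ is transverse to $M$ in $H$ near $p$. Flow from $M$ along an inward-pointing section of $T^cH$. This flow preserves $T^cH$. So, near $p$, $H$ is a union of complex manifolds with smooth boundary, whose boundaries are the leaves of $T^cH\cap TM$.

This involutive bundle contains $T^cM$ with codimension one. On $M^*$ it is therefore spanned by $T^cM$ and its first brackets. Since $f|_M$ is real and CR, $df$ annihilates the bundle on $M^*$, and by continuity everywhere near $p$. Thus $f$ is a real constant on the boundary of each leaf. By boundary uniqueness for holomorphic functions, it equals that constant on the leaf.

**(3)** Write $H=\{v=\phi(Z,u),\ u\ge\rho(Z)\}$ over $U\times(-\varepsilon,\varepsilon)$, where $U$ is a small ball about $0$ on which $|\rho|<\varepsilon$. Let $\mu=\sup_U\rho\ge0$.

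Let $c<\mu$ be a regular value of $\rho$, and let $\Omega$ be a component of $U\cap\{\rho<c\}$. Then $\Omega$ has a boundary point in $U$, over which $M$ is generic. By the proof of (2), $\phi(\cdot,c)$ vanishes on a nonempty open subset of $\Omega$.

The set of points of $\Omega$ near which $\phi(\cdot,c)$ vanishes is also closed in $\Omega$. Indeed, in a foliation chart of $H$ at a limit point, some leaf agrees with $\{w=c\}$ on an open set, and hence throughout the chart. So $\phi(\cdot,c)=0$ on $\Omega$. By Sard's theorem and continuity, $\phi=0$ wherever $u<\mu$.

If $\mu>0$, then $H\subset\mathcal H$ near $0$. If $\mu=0$, then $\{\rho<0\}$ is dense in $U$, so $\phi$ vanishes to infinite order on $\{u=0\}$. Setting $\phi=0$ for all $u\le0$ then gives a smooth Levi-flat extension. ∎

## 8. Proof of Theorem C

Use $(z,\zeta)\in\mathbb C^2\times\mathbb C^2$ as coordinates on the complexification of $M$. Put $\sigma(z,\zeta)=\bar\rho(\zeta,z)$ and $\pi(z,\zeta)=(z,\rho(z,\zeta))$. At CR points, the $(1,0)$ and $(0,1)$ directions are spanned by the conjugate fields
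$$V=\sigma_{z_2}\partial_{z_1}-\sigma_{z_1}\partial_{z_2},\qquad W=\rho_{\zeta_2}\partial_{\zeta_1}-\rho_{\zeta_1}\partial_{\zeta_2}.$$
Note that $W\pi=0$.

**Descent along $\pi$.** Since $\rho_{\zeta\zeta}(0)$ is invertible, the Morse lemma with parameters gives coordinates $(z,\eta)$ in which $\rho=c(z)+\eta_1\eta_2$. So $\pi$ is an open map, and $\pi^{-1}(0)$ consists of two transverse curves in $\{z=0\}$.

On the connected set $\{|z|<\varepsilon,\ |\eta_i|<2\varepsilon,\ |\eta_1\eta_2|<\varepsilon^2\}$, the map $\pi$ has the section $\eta_1=\varepsilon$. A meromorphic function killed by $W$ is a function of $\pi$ near this section, and hence everywhere by the identity theorem. So it is the pull-back of a meromorphic germ on $(\mathbb C^3,0)$. The same holds for holomorphic functions (compare [LNR2]).

**The slope of the orbits.** Write $V\pi=(p,q)$, where $p=(\sigma_{z_2},-\sigma_{z_1})$ and $q=V\rho$. Then
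$$[W,V]\pi=W(p,q),\qquad [W,[W,V]]\pi=W^2(p,q).$$
On $\{z=0\}$, formula (1) gives
$$p=(-\zeta_2,-\zeta_1)+O(2),\qquad\det(p,Wp)=2\lambda(\zeta_1^2+\zeta_2^2)+O(3). \tag{5}$$
So there is a unique meromorphic $a=(a_1,a_2)$ with
$$q=a\cdot p,\qquad Wq=a\cdot Wp. \tag{6}$$

Generically, $V$, $W$ and $[W,V]$ span the kernel of $d\rho-a\cdot dz$. By nonminimality this kernel is involutive, so $W^2q=a\cdot W^2p$. Applying $W$ to (6) now gives $Wa\cdot p=Wa\cdot Wp=0$. Hence $Wa=0$.

By descent, $a=(P/R)\circ\pi$, where $P=(P_1,P_2)$ and $R$ are holomorphic germs on $(\mathbb C^3,0)$, and $P_1,P_2,R$ have no common factor.

**The slope has no pole.** Suppose $R(0)=0$. Choose $x_j\to0$ with $R(x_j)=0$, $P(x_j)\neq0$ and $P(x_j)/|P(x_j)|\to b$.

By (6), $(R\circ\pi)\,q=(P\circ\pi)\cdot p$. Hence $P(x_j)\cdot p=0$ on $\pi^{-1}(x_j)$. Since $\pi$ is open, it follows that $b\cdot p=0$ on $\pi^{-1}(0)$. Thus $\zeta\mapsto b\cdot p(0,\zeta)$ vanishes on two transverse curves through $0$, so its differential at $0$ is zero. As $|b|=1$, this contradicts (5).

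**Conclusion.** The form $dw-(P/R)\cdot dz$ is therefore holomorphic and nonvanishing. It is integrable because its pull-back is. Let $g$ be a first integral with $dg(0)\ne0$.

The field $V$ kills $g|_M$, so $W$ kills $\bar g|_M$. By descent, $\bar g=\tilde g$ on $M$ for some holomorphic $\tilde g$. Both $g+\tilde g$ and $i(g-\tilde g)$ are real on $M$, and at least one of them has nonzero differential at $0$. ∎

## 9. Sharpness

**Example 1: an interior foliation is not enough.** In $\mathbb C^3$, put $r=\operatorname{Im}w_1-|z|^2$ and $M=\{r=0,\ w_2\in\mathbb R\}$. Let
$$H=\{r\ge0,\ w_2\in(-\infty,0]\}\ \cup\ \{w_2\in i[0,\infty)\}\ \cup\ \{r\le0,\ w_2\in[0,\infty)\}.$$
In the coordinates $(z,\operatorname{Re}w_1,r,w_2)$, $H$ is the product of $\mathbb R^3$ with the cone over a simple arc. The arc consists of four quarter circles joining the points
$$(r,w_2)=(0,-1),\ (1,0),\ (0,i),\ (-1,0),\ (0,1).$$
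So $H$ is locally bi-Lipschitz to a half-space, and its boundary is $M$. Its interior is foliated by the level sets of $w_2$. Yet $H$ lies in no $C^1$ hypersurface near $0$. Hence neither the graph condition in (L) nor the product structure at the boundary in (T) can simply be dropped.

**Example 2: $C^k$ is not enough at a CR singular point.** This is a variant of the cusp examples in [LNR1]. For $k\ge1$ and $Z\in\mathbb C^2$, let
$$M=\{w=|Z|^4+i|Z|^{4k+2}\},\qquad H=\{u\ge|Z|^4,\ v=u^{k+1/2}\}.$$
Then $H$ is a $C^k$ Levi-flat hypersurface with boundary $M$, and $M$ is not Levi-flat. The leaves of $H$ are balls bounded by spheres in $M$.

A holomorphic $f$ that is real on $M$ is constant on these balls, so $f=f(w)$. If $f'(0)\neq0$, the arc $v=u^{k+1/2}$ would lie in a nonsingular real-analytic curve, which is false. So $M$ is not flattenable.

**Example 3: $C^k$ is not enough in codimension three.** Use coordinates $(z,\xi,w_1,w_2)$ on $\mathbb C^4$, and put
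$$y=\operatorname{Im}\xi,\quad s=\operatorname{Re}w_1,\quad w_2=u+iv,\quad q=s^2+u^2,\quad m=k+3.$$
Let $\Theta(t)$ be the analytic germ with $\Theta-t\Theta^3/3=1$. Define $H$ by
$$\operatorname{Im}w_1=0,\qquad v=\frac{s^my}{q}\,\Theta\!\left(\frac{s^{2m}y^2}{q^3}\right),\qquad y\ge q^2|z|^2.$$
The functions $s^m/q$ and $s^{2m}/q^3$, extended by $0$, are homogeneous of degrees $k+1$ and $2k$. So $H$ is a generic $C^k$ submanifold of codimension two with boundary.

Let $F=w_1^2w_2+w_2^3/3-w_1^m\xi$. On $H$ we have $\operatorname{Im}F=qv-v^3/3-s^my=0$. Hence $H$ is foliated by complex surfaces: the fibres of $(w_1,F)$ where $q>0$, and $\{w=0\}$ where $q=0$.

The boundary $M$ is given by
$$\operatorname{Im}w_1=0,\qquad y=q^2|z|^2,\qquad v=s^mq|z|^2\,\Theta(s^{2m}q|z|^4).$$
It is real-analytic and generic. Its Levi form is nonzero where $z=0$ and $q>0$. At those points, any generic Levi-flat submanifold of codimension two containing $M$ has complex tangent space spanned by $\partial_z$ and $\partial_\xi+(s^m/q)\,\partial_{w_2}$. Since $s^m/q$ is not analytic at $0$, no such submanifold is real-analytic.
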